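\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\dc}{\mathsf d_{\mathsf{cvx}}}
\newcommand{\dk}{\mathsf d_K}
\newcommand{\br}{\mathbf r}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Rect}{Rect}
\allowdisplaybreaks

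\title{\bf Optimal Rates of Multivariate Gaussian Approximation for Potential Nearest Neighbor Random Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of Gaussian approximation for $k$-potential nearest neighbor ($k$-PNN) random forest predictions at $m$ test points in dimension $d\ge2$. For Poisson or i.i.d.\ samples of size $n$, all $k\le cn$, and a Lipschitz density and regression function, the convex distance to the Gaussian law is $O\big(m\,(k\log^{d-1}(n/k))^{-1/2}\big)$. Without any smoothness it is $O\big(m\log^{-(d-1)/2}(n/k)\big)$, and we obtain the whole scale of rates in between. The previous bound was $m^{43/6}k^{\tau}\log^{-(d-1)/2}n$ with $\tau>18/7$, for Poisson samples. Lower bounds show that the exponents of $k$, $\log(n/k)$ and $m$ cannot be improved. Counterexamples show that some tail condition and some restriction on the weights are necessary. The proof combines Stein's method with martingale representations along the coordinate axes.
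\end{abstract}

\section{Introduction}

A random forest \citep{Br} predicts the response at a test point by averaging randomized regression trees. If the splits do not use the responses, the forest is called non-adaptive. Its prediction is then a weighted mean of the training responses, with weights determined by the covariates. \citet{LJ} identified the training points that can receive weight when the leaves are rectangles containing at most $k$ points. These are the $k$-potential nearest neighbors ($k$-PNNs) of the test point, and for $k=O(n^\alpha)$, $\alpha<1$, there are about $k\log^{d-1}n$ of them. \citet{BD} studied consistency of the corresponding estimator for $k=1$.

Much of the distribution theory for forests relies on subsampling. \citet{MH} and \citet{WA} proved asymptotic normality in that setting, and \citet{PCM} gave Berry--Esseen bounds. Without subsampling the problem is geometric. For $k=1$ it is related to the number of minimal points of a sample, for which normal approximation was studied by \citet{Bai} and \citet{BM}.

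The closest earlier work is that of \citet{SBBP}. For uniform weights, Poisson sampling and $6+p$ moments, their Corollary 3.1 bounds the distance between $m$ predictions and a Gaussian vector by a multiple of
\begin{equation}\label{old}
m^{43/6}\,k^{\tau}\,\log^{-(d-1)/2}n,\qquad \tau>18/7.
\end{equation}
This gives a central limit theorem only when $k$ grows more slowly than a power of $\log n$. They ask for the correct dependence on $k$, and they leave the multivariate i.i.d.\ case open. We know of no later improvement of \eqref{old}.

\subsection{Contributions and the need for conditioning}

We answer both questions. Increasing $k$ does not harm the approximation, and under smoothness it improves it. Theorem \ref{main} gives the bound
\begin{equation}\label{new}
m\,k^{-\gamma/2}\,\log^{-(d-1)/2}(n/k),\qquad 1\le k\le cn,
\end{equation}
for both sampling schemes and with three conditional moments. Here $\gamma\in[0,1]$ measures smoothness. The case $\gamma=0$ requires none, and $\gamma=1$ covers Lipschitz models. For $\gamma=1$ the rate is the inverse square root of the number of voting points, as for independent summands. Theorem \ref{lower} gives the corresponding lower bounds. We use a tail condition that is absent from \citet{SBBP}, and Proposition \ref{counter} shows that their statements need some such condition.

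The bound \eqref{old} comes from second-order Poincar\'e inequalities \citep{LPS,SY}; see \citet{Tr} and \citet{TY} for refinements and \citet{KP} for i.i.d.\ input. These inequalities involve absolute moments of second differences. Informally, a second difference of a sum over $k$-PNNs compares the points whose rectangle contains $k-1$ others with those whose rectangle contains $k-2$. Both counts are of order one, so absolute moments see no cancellation.

Conditioning recovers the cancellation. We reveal the sample by sweeping a hyperplane away from the test point. The Clark--Ocone integrand \citep{LPb} is then an average of Gamma integrals along lines, and these depend smoothly on the points already revealed. Different test points and directions need different sweeps, so we prove a Stein identity that allows several filtrations at once. Its two integrations by parts follow the approach of \citet{LMS} to univariate Kabanov--Skorohod integrals. For $\gamma=0$ we use independent time marks instead of sweeps, a device found in \citet{Wu}.

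Section \ref{model} describes the model and Section \ref{results} states the results. Section \ref{general} contains the Stein identity, Section \ref{disc} discusses what remains open, and Section \ref{notation} lists notation. The proofs are in the appendices.

\section{Random forests and $k$-potential nearest neighbors}\label{model}

Let $(X,Y)\in\R^d\times\R$ with $d\ge2$, where $X$ has law $\Q$ with density $g$. Put
\[
r_0(x)=\E[Y\mid X=x],\quad \sigma^2(x)=\Var(Y\mid X=x),\quad M(x)=1+\E[|Y|^3\mid X=x]^{1/3}.
\]
The design $\eta$ is either a Poisson process with intensity $\lambda=n\Q$ (\emph{Poisson sampling}) or a set of $n$ independent points with law $\Q$ (\emph{i.i.d.\ sampling}). Given $\eta$, the responses $Y_x$, $x\in\eta$, are independent, and $Y_x$ has the law of $Y$ given $X=x$.

Fix test points $x_{0,1},\dots,x_{0,m}$. Let $\Rect(x,y)$ be the closed axis-parallel box with opposite corners $x,y$, and let $|x|=\prod_l|x^{(l)}|$. Write
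\[
N^i_x=\eta\big(\Rect(x_{0,i},x)\setminus\{x\}\big).
\]

\begin{Definition}[$k$-PNN]
A point $x\in\eta$ is a $k$-PNN, or voting point, of $x_{0,i}$ if $N^i_x<k$.
\end{Definition}

For positive functions $w_1,\dots,w_m$, the vector of predictions $\br=(r_1,\dots,r_m)$ is given by
\begin{equation}\label{est}
r_i=\frac{\sum_{x\in\eta}w_i(x)\one(N^i_x<k)Y_x}{\sum_{x\in\eta}w_i(x)\one(N^i_x<k)},
\end{equation}
with $0/0=0$. The choice $w_i\equiv1$ gives the $k$-PNN estimator with uniform weights. Throughout,
\[
\ell=k\log^{d-1}(n/k).
\]

\section{Main results: Rates of multivariate Gaussian approximation}\label{results}

\subsection{Probability metrics}

The convex distance $\dc(T,T')$ is the supremum of $|\P(T\in A)-\P(T'\in A)|$ over convex Borel sets $A$. It dominates the Kolmogorov distance $\dk$. We write $\cN_T$ for a Gaussian vector with the mean and covariance of $T$. If this covariance $\Sigma$ is invertible, then $\dc(T,\cN_T)$ equals the convex distance between $\Sigma^{-1/2}(T-\E T)$ and a standard Gaussian vector.

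\subsection{Gaussian approximation bounds for random forests}

The $k$-PNNs are unchanged by increasing transformations of the coordinates. We therefore work on the unit cube and deduce the result for $\R^d$ afterwards. Fix $K\ge2$ and $\gamma\in[0,1]$.
\begin{itemize}
\item[(A1)] $\Q$ is supported on $[0,1]^d$ and $gM^4\le K$.
\item[(A2)] Each cube $x_{0,i}+[-1/K,1/K]^d$ lies in $[0,1]^d$, and $g,\sigma^2\ge1/K$ on it. Moreover $1/K\le w_i\le K$ everywhere.
\item[(A3)] (Imposed only if $\gamma>0$.) For each $i$ and $h\in\{g,\,gr_0,\,w_i\}$,
\[
|h(x)-h(\tilde x)|\le K|\log(s/\tilde s)|^\gamma
\]
whenever $x,\tilde x\in[0,1]^d$ differ in only one coordinate $l$, and $s=x^{(l)}-x_{0,i}^{(l)}$ and $\tilde s=\tilde x^{(l)}-x_{0,i}^{(l)}$ have the same sign and modulus at most $1/K$.
\item[(A4)] $|x_{0,i}^{(l)}-x_{0,j}^{(l)}|\ge\rho:=(k/n)^{1/(2d)}$ for all $l$ and all $i\ne j$.
\end{itemize}
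Condition (A3) is a scale-invariant H\"older condition. It follows from ordinary H\"older continuity with exponent $\gamma$, because $|s-\tilde s|\le|\log(s/\tilde s)|$. Condition (A4) holds for fixed test points with distinct coordinates once $n/k$ is large.

\begin{Theorem}\label{main}
There are $C,c>0$, depending only on $d,K,\gamma$, such that the following holds under Poisson sampling and under i.i.d.\ sampling. If (A1)--(A4) hold and $1\le k\le cn$, then
\[
\dc(\br,\cN_{\br})\le\frac{C\,m}{k^{\gamma/2}\log^{(d-1)/2}(n/k)}.
\]
\end{Theorem}

\begin{Corollary}\label{cor}
Let $g$ be a density on $\R^d$, let $w_i\equiv1$, and suppose that $\inf\sigma^2>0$ and, for some $C_0,\beta>0$,
\begin{equation}\label{tail}
g(x)M(x)^4\le C_0(1+\|x\|)^{-d-\beta}.
\end{equation}
Let $\mathcal C$ be a compact set near which $g$ is bounded away from zero. There is a constant $C$ such that, for any $m$ test points in $\mathcal C$ with distinct coordinates and all sufficiently large $n/k$, under either sampling scheme,
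\[
\dc(\br,\cN_{\br})\le Cm\log^{-(d-1)/2}(n/k).
\]
If in addition $g$ and $gr_0$ are $C^1$ with gradients bounded by the right side of \eqref{tail}, then
\[
\dc(\br,\cN_{\br})\le Cm\big(k\log^{d-1}(n/k)\big)^{-1/2}.
\]
\end{Corollary}

\begin{Remark}[Range of $k$]
If $g$ is a.e.\ continuous, then $\Q^m$-almost every tuple of test points lies in such a set $\mathcal C$ and has distinct coordinates. Under \eqref{tail} the predictions are therefore asymptotically normal for every sequence $k=o(n)$, even if $r_0$ is only measurable.
\end{Remark}

\begin{Remark}[Examples]
The second bound applies to any nondegenerate Gaussian design with a polynomial regression function and additive noise with three moments. For $k=n^\alpha$ the rate is polynomial in $n$.
\end{Remark}

\subsection{Lower bounds and necessity of the assumptions}

\begin{Theorem}\label{lower}
Let $\Q$ be uniform on $[0,1]^d$ and $w_i\equiv1$, and consider Poisson sampling. There are $K=K(d)$ and $c=c(d,\gamma)>0$ such that, for $1\le k\le cn$, each of the following holds for some model satisfying (A1)--(A4).
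\begin{itemize}
\item[(a)] For $\gamma=1$ and $m=1$: $\dk(\br,\cN_\br)\ge c\,\ell^{-1/2}$.
\item[(b)] For $0\le\gamma<1$, $m=1$ and $k\ge\log^d(n/k)$: $\dk(\br,\cN_\br)\ge c\,k^{-\gamma/2}\log^{-(d-1)/2}(n/k)$.
\item[(c)] For $\gamma=1$ and $m\le\min\{\sqrt\ell,1/(2\rho)\}$: $\dc(\br,\cN_\br)\ge c\,m\,\ell^{-1/2}\log^{-3/2}\ell$.
\end{itemize}
In (a) the model is fixed. In (b) the noise is standard Gaussian and $r_0$ depends on $n,k$. In (c) we have $r_0=0$, and the noise law depends on $n,k$.
\end{Theorem}

\begin{Remark}[Optimality]
By (a) and (b), the dependence on $k$ and $n$ in Theorem \ref{main} is sharp up to constants for every $\gamma$. In particular, the factor $k^{-1/2}$ cannot be gained uniformly over bounded regression functions. By (c), $m$ cannot be replaced by a smaller power of $m$.
\end{Remark}

The next result concerns the tail condition and the form of the weights. In its second part, $W(n,k)$ is the delocalization parameter in \citet[Theorem 3.1]{SBBP}. It is the square of the largest $L^{6+p}$ norm of a single weight after inserting at most ten points, divided by the expected sum of squared weights.

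\begin{Proposition}\label{counter}
Consider Poisson sampling, $m=1$ and additive standard Gaussian noise.
\begin{itemize}
\item[(a)] Let $d\ge4$, fix $k$, and use uniform weights. There are a bounded, a.e.\ continuous density $g$ on $\R^d$ and a bounded smooth $r_0$ such that $\limsup_n\dk(\br,\cN_\br)>0$ for a set of test points of positive $\Q$-measure.
\item[(b)] Let $\Q$ be uniform on $[0,1]^d$, $r_0=0$ and $k=11$. There are non-adaptive weights on the $k$-PNNs, not of the form \eqref{est}, for which $W(n,k)=O(\log^{-(d-1)}n)$ but $\liminf_n\dk(\br,\cN_\br)>0$ at every interior test point.
\end{itemize}
\end{Proposition}

\begin{Remark}[Comparison of hypotheses]
These examples meet the hypotheses stated in Corollary 3.1 and Theorem 3.1, respectively, of the arXiv version of \citet{SBBP}, and the bounds stated there tend to zero. Those statements therefore need further conditions. For (a), the proof of their Lemma B.1 uses local boundedness of lower-dimensional marginals, which a.e.\ continuity does not imply. For (b), a general weight need not be determined by the sample in its own rectangle.
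\end{Remark}

\section{Poisson functionals with several filtrations}\label{general}

Let $\eta$ be a Poisson process with finite intensity measure $\lambda$ on a space $\mathbb X$. For a functional $G$ write $G^{+z}=G(\eta+\delta_z)$ and $D_zG=G^{+z}-G$.

\begin{Definition}[Clock and integrand]
A clock is a measurable map $\mathsf t:\mathbb X\to\R$ whose level sets are $\lambda$-null. Let $\cF_t$ be generated by the points of $\eta$ with $\mathsf t<t$. The integrand of a functional $S$ is $A_y=\E[D_yS\mid\cF_{\mathsf t(y)}]$. It is defined for every configuration by integrating out the points with $\mathsf t\ge\mathsf t(y)$.
\end{Definition}

Let $F$ take values in $\R^p$. Suppose that each coordinate is a finite sum of functionals $S$, \emph{each with its own clock}, and that each satisfies $|S(\eta)|\le\sum_{x\in\eta}M_0(x)$ for some $M_0\in L^4(\lambda)$. This bound ensures all integrability needed below. Let $A_y\in\R^p$ be the corresponding vector of sums of integrands, and define
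\begin{align*}
\Theta&=\int A_yA_y^{T}\lambda(dy)+\iint D_zA_y\,(D_yA_z)^{T}\lambda(dy)\lambda(dz),\\
\Gamma_1&=\int\|A_y\|_4\|D_yF\|_4^2\,\lambda(dy),\qquad \Gamma_3=\Big(\int\|D_w\Theta\|_2^2\,\lambda(dw)\Big)^{1/2},\\
\Gamma_2&=\Big\|\iint\|A_y^{+z}\|\,\|D_yA_z\|\,\|D_zF\|\,\lambda(dy)\lambda(dz)\Big\|_{4/3}.
\end{align*}
If all the clocks coincide, the double integral in $\Theta$ vanishes.

Let $\Xi(w)=1$ or $\Xi(w)=1+\|w\|$. A $C^1$ map $\Phi:\R^p\to\R^p$ with Jacobian $J$ is \emph{admissible} if, for all $w,h$,
\[
\|J(w)\|_{op}\le\Xi(w),\qquad\|J(w+h)-J(w)\|_{op}\le\Xi(w)\|h\|.
\]

\begin{Theorem}\label{stein}
For any $\ell>0$, let $W=(F-\E F)/\sqrt\ell$ have covariance matrix $\Sigma$. For admissible $\Phi$,
\[
\big|\E\langle W,\Phi(W)\rangle-\E\langle\Sigma,J(W)\rangle\big|\le\|\Xi(W)\|_4\Big(\frac{\Gamma_1+\Gamma_2}{\ell^{3/2}}+\frac{\sqrt p\,\Gamma_3}{\ell}\Big).
\]
\end{Theorem}

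The point is that second and third differences enter only through the integrand, that is, after conditioning.

\section{Discussion}\label{disc}

Theorems \ref{main} and \ref{lower} identify the worst-case rate in $k$ and $n$. We have not settled the following points. The lower bound for $\gamma<1$ concerns the scale-invariant class (A3) and $k\ge\log^d(n/k)$, and ordinary H\"older functions may allow faster rates. A logarithmic gap remains in the dependence on $m$. We treat $\dc$ and $\dk$, but not the smooth metrics also considered by \citet{SBBP}. Finally, the predictions are centered at their mean, so inference for $r_0$ still requires control of the bias.

\section{Notation}\label{notation}
\begin{itemize}\itemsep0pt
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean for vectors and Hilbert--Schmidt for matrices. $\|\cdot\|_p$ is the $L^p(\P)$ norm, and $\|\cdot\|_{op}$ is the operator norm.
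\item $\preceq$ and $\vee$ are the coordinatewise order and maximum.
\item $\pi(j;\mu)=e^{-\mu}\mu^j/j!$ for $j\ge0$, and $\pi(j;\mu)=0$ for $j<0$.
\item $\kappa=k^{(1-\gamma)/2}$ and $\delta=\kappa/\sqrt\ell=k^{-\gamma/2}\log^{-(d-1)/2}(n/k)$.
\item $C,c$ are positive constants depending only on $d,K,\gamma$ and the order of the moments involved. They may change from line to line, and $a\lesssim b$ means $a\le Cb$.
\item $\Lambda(t)=(1+\log_+(1/t))^{d-1}e^{-ct}$, where $c$ may likewise decrease from line to line.
\end{itemize}

\appendix

\section{Proof of the result in Section \ref{general}}

For a single functional $S$ with integrand $A$, the covariance identity of \citet[Theorem 1.5]{LPa} states that
\begin{equation}\label{cov1}
\Cov(S,G)=\int\E[A_yD_yG]\,\lambda(dy).
\end{equation}
Apply it to the centered variable $D_yS-A_y$. Its integrand at $z$ is zero if $\mathsf t(z)<\mathsf t(y)$, and is $\E[D_yD_zS\mid\cF_{\mathsf t(z)}]$ if $\mathsf t(z)>\mathsf t(y)$. In both cases it equals $D_yA_z$. Hence
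\begin{equation}\label{cov2}
\E[(D_yS-A_y)G]=\int\E[D_yA_z\,D_zG]\,\lambda(dz).
\end{equation}
Both identities are linear in $(S,A)$, so they hold for every coordinate of $F$.

Write $J=J(W)$. By \eqref{cov1}, Taylor's formula and H\"older's inequality,
\[
\E\langle W,\Phi(W)\rangle=\ell^{-1}\int\E\langle J^TA_y,D_yF\rangle\,\lambda(dy)+R_1,\qquad|R_1|\le\ell^{-3/2}\|\Xi(W)\|_4\Gamma_1.
\]
Now apply \eqref{cov2} with $G$ a coordinate of $J^TA_y$. We have
\[
D_z(J^TA_y)=J^TD_zA_y+(D_zJ)^TA_y^{+z},\qquad\|D_zJ\|_{op}\le\ell^{-1/2}\Xi(W)\|D_zF\|.
\]
This gives
\[
\E\langle W,\Phi(W)\rangle=\ell^{-1}\E\langle J,\Theta\rangle+R_1+R_2,\qquad|R_2|\le\ell^{-3/2}\|\Xi(W)\|_4\Gamma_2.
\]
For linear $\Phi$ both remainders vanish, so $\E\Theta=\ell\Sigma$. Finally, $\|J\|\le\sqrt p\,\Xi(W)$, and $\|\Theta-\E\Theta\|_2\le\Gamma_3$ by the Poincar\'e inequality, which follows from \eqref{cov1}. \qed

\section{Proofs of the results in Section \ref{results}}

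We assume throughout that $n/k$ is large. Expectations refer to Poisson sampling unless stated otherwise. Powers of $M$ up to the fourth are absorbed by $gM^4\le K$.

\subsection{Blocks and moment bounds}

Put $u_i(x)=\lambda(\Rect(x_{0,i},x))$ and $v_i(x)=n|x-x_{0,i}|/k$. By (A1) and (A2), $u_i\asymp kv_i$. Applying Markov's inequality to $2^{-N_x^i}$ gives
\begin{equation}\label{tails}
\P(N^i_x<k)\le2^ke^{-ckv_i(x)},\qquad\text{and hence}\qquad\P(N^i_x<k)\lesssim e^{-cv_i(x)}.
\end{equation}
The same holds for the count among $n-1$ i.i.d.\ points. The product of $d$ independent uniform variables has density $\log^{d-1}(1/t)/(d-1)!$. Therefore
\begin{equation}\label{vol}
n\int_{[0,1]^d}\Lambda(v_i(x))^p\,dx\lesssim\ell\qquad(p>0).
\end{equation}

Let $\epsilon=\rho/(8dK)$, $H_i=\{x:\min_l|x^{(l)}-x_{0,i}^{(l)}|\le\epsilon\}$ and $H=\bigcup_iH_i$. By (A4), $m\rho\le2$, so $\Q(H)\le2dKm\epsilon\le1/2$. Also, each point lies in at most $d$ of the sets $H_i$.

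Fix a Lipschitz $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put $\chi_{i,l}(x)=\chi(|x^{(l)}-x_{0,i}^{(l)}|/\epsilon)$ and
\begin{equation}\label{part}
\chi_i=1-\prod_l(1-\chi_{i,l})=\sum_l\chi_{i,l}\prod_{j<l}(1-\chi_{i,j}),\qquad S_i(f)=\sum_{x\in\eta}f(x)\chi_i(x)\one(N_x^i<k).
\end{equation}
The functional $S_i(f)$ depends only on $\eta\cap H_i$. Splitting it according to $l$ and to the orthant around $x_{0,i}$ writes it as a sum of $d2^d$ \emph{blocks}.

Within a block $a$ we drop the index $i$ and absorb the cutoff into $f$. We translate, reflect and permute the coordinates so that $x_{0,i}=0$, the orthant is positive, and $l=1$. The block is then
\[
S=\sum_{x\in\eta\cap O_a}f(x)\one(N_x<k),\qquad O_a=\{x=(s,x')\succeq0:\ s\le\epsilon\}\cap\operatorname{(cube)},
\]
and $f(\epsilon,x')=0$. All sums and integrals within a block are restricted to $O_a$. Let $O_a^+$ be defined like $O_a$, with $2\epsilon$ in place of $\epsilon$. By (A4), almost every point lies in a bounded number of the sets $O_a^+$.

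For fixed $x'$, the count $s\mapsto N_{(s,x')}$ is a Poisson process on $[0,\epsilon]$ with rate
\begin{equation}\label{rate}
\partial_su(s,x')=n|x'|\,\bar g(s,x'),\qquad\bar g(s,x')=\frac1{|x'|}\int_{0\preceq z'\preceq x'}g(s,z')\,dz'\in[c,K].
\end{equation}
Using the product of the ratios $x^{(l)}/y^{(l)}$ as a new variable, we also have
\begin{equation}\label{trans}
\int_{x'\succeq y'}e^{-cv(s,x')}\frac{dx'}{|x'|}\lesssim\Lambda(v(s,y')).
\end{equation}
For $y\in O_a$,
\begin{equation}\label{D1}
D_yS=f(y)\one(N_y<k)-\sum_{x\in\eta,\,x\succeq y}f(x)\one(N_x=k-1),
\end{equation}
and $D_yS=0$ for $y\notin O_a$.

\begin{Lemma}\label{mom}
Let $p\ge2$, $q\ge0$, $pq\le4$ and $j<k$. In a block, for $y=(s,y')$,
\begin{align}
\Big\|\int_s^\epsilon\one(N_{(t,y')}=j)\,n\,dt\Big\|_p&\lesssim\frac{e^{-cv(y)}}{|y'|},\label{soj}\\
\Big\|\sum_{x\in\eta,\,x\succeq y}M(x)^q\one(N_x=j)\Big\|_p&\lesssim\Lambda(v(y)).\label{layer}
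\end{align}
If $|f|\lesssim M^q$, then $\|S_i(f)-\E S_i(f)\|_p\lesssim\sqrt\ell$. The same holds for $\sum_xf\chi_i\chi_{i'}\one(N_x^i<k,\,N_x^{i'}<k)$.
\end{Lemma}

\begin{proof}
The time spent in state $j$ after time $s$ is zero unless $N_y<k$. By \eqref{rate}, given the past, it is dominated by an exponential variable with rate $cn|y'|$. Together with \eqref{tails} this proves \eqref{soj}.

Integrating over $x'$ and using \eqref{trans} gives $\|\int_{x\succeq y}\one(N_x=j)\,n\,dx\|_p\lesssim\Lambda(v(y))$. The summands in \eqref{layer} are predictable for the clock $s$, so \eqref{layer} follows from \eqref{ros}.

By \eqref{D1}, $\|D_yS_i(f)\|_p\lesssim M(y)^q\Lambda(v_i(y))$. For the sum with two indicators, the same argument gives the sum of these bounds for $i$ and $i'$. Now use \eqref{pp} and \eqref{vol}.
\end{proof}

\subsection{The design term}

\begin{Proposition}\label{design}
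Attach to each test point at most two functions $f$ with $|f|\lesssim M$. If $\gamma>0$, assume that $fg$ satisfies the inequality in (A3), up to a constant, for that test point. Let $F$ consist of the corresponding $S_i(f)$ and of $\sqrt{\ell/n}\,\eta(H')$, where $H'$ is any measurable set. Let $W=(F-\E F)/\sqrt\ell$ have covariance matrix $\Sigma$. Then, for admissible $\Phi$,
\begin{equation}\label{st1}
\big|\E\langle W,\Phi(W)\rangle-\E\langle\Sigma,J(W)\rangle\big|\lesssim m\delta\,\|\Xi(W)\|_4.
\end{equation}
If the second and third derivatives of $h$ have operator norm at most $1$, then
\begin{equation}\label{st2}
|\E h(W)-\E h(\cN_W)|\lesssim m\delta.
\end{equation}
\end{Proposition}

To deduce \eqref{st2}, differentiate $\E h(\sqrt tW+\sqrt{1-t}\,\cN_W)$ in $t$, with $\cN_W$ independent of $W$. After Gaussian integration by parts, the derivative is half the difference in \eqref{st1} for the admissible map $\Phi(w)=t^{-1/2}\E\nabla h(\sqrt tw+\sqrt{1-t}\,\cN_W)$.

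For \eqref{st1}, define
\[
\Lambda_*(y)=\sqrt{\ell/n}+\sum_a\one_{O_a}(y)\Lambda(v(y)),
\]
where each term uses the test point of its block. By bounded overlap, \eqref{vol} and $\ell\lesssim n$,
\begin{equation}\label{star}
n\int\Lambda_*^p\,dy\lesssim m\ell\qquad(p\ge2).
\end{equation}
For any clocks, Lemma \ref{mom} and Jensen's inequality give $\|D_yF\|_4+\|A_y\|_4\lesssim M(y)\Lambda_*(y)$. Thus $\Gamma_1\lesssim m\ell$. By Theorem \ref{stein}, it remains to choose the clocks so that
\begin{equation}\label{goal}
\Gamma_2\lesssim\kappa m\ell,\qquad\Gamma_3^2\lesssim\kappa^2m\ell.
\end{equation}
The last coordinate of $F$ has a deterministic integrand, so it contributes nothing to $DA$.

\begin{proof}[Proof of \eqref{goal} for $\gamma>0$]
Give each block the clock $s$, the distance to its own hyperplane.

\emph{Step 1: The integrand.} Work in one block and fix $x'$. Regard $\phi=fg/\bar g$ as a function of $u=u(s,x')$, and extend it by zero beyond $u(\epsilon,x')$. The function $\bar g$ inherits (A3) from $g$. The cutoff is Lipschitz in $\log s$, and $\partial_s\log u\ge c/s$. Hence
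\[
|\phi|\lesssim1,\qquad|\phi(u)-\phi(\tilde u)|\lesssim|\log(u/\tilde u)|^\gamma.
\]
For $x=(s,x')$ put
\[
j_x=k-1-N_x,\qquad\Psi_x(j)=\int_0^\infty\phi(u(x)+\mu)\,\pi(j;\mu)\,d\mu.
\]
Let $y=(s,y')$. All points in the sum in \eqref{D1} come after time $s$. Given $\cF_s$, the count $N_{(t,x')}-N_{(s,x')}$ is Poisson with mean $u(t,x')-u(s,x')$. The Mecke formula and the change of variables \eqref{rate} therefore give
\begin{equation}\label{A}
A_y=f(y)\one(j_y\ge0)-\int_{x'\succeq y'}\Psi_{(s,x')}(j_{(s,x')})\frac{dx'}{|x'|}.
\end{equation}

\emph{Step 2: Differences of the integrand.} Let $\nabla$ denote the backward difference in $j$. Clearly $|\Psi_x(j)|\lesssim\one(j\ge0)$. Also,
\[
\nabla\pi(j;\mu)=\pi(j;\mu)\frac{\mu-j}\mu,\qquad\nabla^2\pi(j;\mu)=\pi(j;\mu)\frac{(\mu-j)^2-j}{\mu^2}.
\]
Let $j\ge8$ and $r\in\{1,2\}$, and regard $\mu$ as a Gamma variable with density $\pi(j;\cdot)$. The $r$-th fraction above has mean zero and $L^2$ norm $O(j^{-r/2})$. Moreover,
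\[
\Big|\log\frac{u+\mu}{u+j}\Big|\le\frac{|\mu-j|}{u+j}\max(1,j/\mu),
\]
and the right side has $L^2$ norm $O(\sqrt j/(u+j))$. Subtracting the constant $\phi(u(x)+j)$ and applying Cauchy--Schwarz, we get
\[
|\nabla^r\Psi_x(j)|\lesssim(u(x)+j)^{-\gamma}j^{(\gamma-r)/2}.
\]
Thus $|\nabla^r\Psi_x(j_x)|$ and $|\nabla^r\Psi_x(j_x-1)|$ are both at most a constant times
\[
I^{(r)}_x=\one(0\le j_x\le8)+\one(j_x>8)\,(u(x)+j_x)^{-\gamma}j_x^{(\gamma-r)/2}.
\]
For $y=(s,y')$ and $z$ in $O_a$ define
\[
U_{r,a}(y,z)=M(y)\one(z\preceq y)I_y^{(r)}+\int_{x'\succeq y'}\one(z\preceq(s,x'))\,I^{(r)}_{(s,x')}\frac{dx'}{|x'|},
\]
and let $U_r=\sum_aU_{r,a}$. Adding $z\in O_a$ lowers $j_x$ by one exactly when $z\preceq x$. So \eqref{A} shows that the full vector $A_y$ satisfies
\begin{equation}\label{U}
\|D_zA_y\|+\|(D_zA_y)^{+w}\|\lesssim U_1(y,z),\qquad\|D_wD_zA_y\|\lesssim U_2(y,w).
\end{equation}

\emph{Step 3: Integration along a line.} Put $\kappa_1=\kappa$ and $\kappa_2=1$. We claim that
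\begin{equation}\label{ray}
\Big\|\int_s^\epsilon I^{(r)}_{(t,x')}\,n\,dt\Big\|_4\lesssim\kappa_r\frac{e^{-cv(s,x')}}{|x'|}.
\end{equation}
Split the integral according to the value $j$ of $j_{(t,x')}$. The values $j\le8$ are covered by \eqref{soj}.

For $j>8$ we have $u\ge\tau_{k-1-j}$ on the relevant interval. Here $\tau_i$ is the $i$-th arrival time of the unit-rate process obtained by the time change $u$, and $\tau_0=0$. Now $\|(\tau_{k-1-j}+j)^{-1}\|_8\lesssim1/k$. This is clear if $j\ge k/3$. Otherwise $\tau_{k-1-j}$ is a Gamma variable with shape at least $\max(17,k/2)$.

H\"older's inequality and \eqref{soj} with $p=8$ now prove \eqref{ray}, since
\[
k^{-\gamma}\sum_{j=1}^kj^{(\gamma-r)/2}\lesssim k^{1-(\gamma+r)/2}\le\kappa_r.
\]
For $r=2$ this is where we use $\gamma>0$.

\emph{Step 4: A monotone envelope.} For $y=(s,y')\in O_a$ let
\[
B^a_y=\one(N_y<k)+\sum_{x\in\eta,\,x\succeq y}M(x)\one(N_x=k-1)+\int_{x'\succeq y'}\one(N_{(s,x')}<k)\frac{dx'}{|x'|}+\frac n\kappa\int_{x\succeq y}I_x^{(1)}dx.
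\]
Set $B_y^a=0$ for $y\notin O_a$, and let $B_y=\sqrt{\ell/n}+\sum_aB^a_y$. Each $B^a_y$ is nonincreasing as $y$ moves away from its test point within an orthant. By \eqref{tails}, \eqref{trans}, \eqref{layer} and \eqref{ray}, we have $\|B_y\|_4\lesssim\Lambda_*(y)$. By \eqref{D1}, \eqref{A} and Fubini's theorem,
\begin{equation}\label{B}
\|D_yF\|+\|A_y\|+\|A_y^{+z}\|\lesssim M(y)B_y,\qquad\int U_1(z,y)\,\lambda(dz)\lesssim\kappa B_y.
\end{equation}

\emph{Step 5: An operator bound.} Let $\cU_r(w)=\int U_r(y,w)M(y)B_y\,\lambda(dy)$, and let $\cU_{r,a}$ be the contribution of block $a$. We show that
\begin{equation}\label{op}
n\int\|\cU_r(w)\|_2^2\,dw\lesssim\kappa_r^2m\ell.
\end{equation}
Use the coordinates of $a$, and write $\mathcal Hh(s,x')=|x'|^{-1}\int_{0\preceq y'\preceq x'}h(s,y')\,dy'$. By Fubini's theorem,
\[
\cU_{r,a}(w)\lesssim\int_{x\succeq w}I_x^{(r)}\tilde B_x\,n\,dx,\qquad\tilde B=B+\mathcal HB.
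\]
By (A4), a segment $\{(t,x'):0<t\le2\epsilon\}$ stays in one orthant around every test point. Hence every $B^{a'}$ is monotone along it, and
\[
\tilde B_{(t,x')}\le\tilde B_{(s,x')}+\tilde B_{(2s,x')}\qquad(s\le t\le2s,\ s\le\epsilon).
\]
Since $\int_{t/2}^tds/s=\log2$, it follows that for $w=(w_1,w')$,
\[
\int_{w_1}^\epsilon I^{(r)}_{(t,x')}\tilde B_{(t,x')}\,n\,dt\lesssim\int_{w_1/2}^\epsilon\big(\tilde B_{(s,x')}+\tilde B_{(2s,x')}\big)\Big(\int_s^\epsilon I^{(r)}_{(t,x')}\,n\,dt\Big)\frac{ds}s.
\]
Put $\tilde\Lambda=\Lambda_*+\mathcal H\Lambda_*$. Minkowski's and H\"older's inequalities and \eqref{ray} give
\[
\|\cU_{r,a}(w)\|_2\lesssim\kappa_r\int_{x\succeq(w_1/2,\,w')}\big(\tilde\Lambda(s,x')+\tilde\Lambda(2s,x')\big)\frac{dx}{|x|}.
\]
By Hardy's inequalities (Lemma \ref{hardy}), $\int_{O_a}\|\cU_{r,a}\|_2^2\lesssim\kappa_r^2\int_{O_a^+}\Lambda_*^2$. Summing over $a$ and using bounded overlap and \eqref{star} proves \eqref{op}.

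\emph{Step 6: Conclusion.} By \eqref{U}, \eqref{B} and \eqref{op},
\[
\Gamma_2\lesssim n\int\|B_y\|_4\|\cU_1(y)\|_2\,dy\lesssim\kappa m\ell.
\]
The difference $D_w$ of the first term of $\Theta$ has norm $\lesssim\cU_1(w)$. For the second term, the product rule and \eqref{U} give the bound
\[
C\iint\big(U_2(y,w)U_1(z,y)+U_1(y,z)U_2(z,w)\big)\lambda(dy)\lambda(dz)\lesssim\kappa\,\cU_2(w),
\]
where we used the second part of \eqref{B}. So \eqref{op} yields $\Gamma_3^2\lesssim\kappa^2m\ell$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} for $\gamma=0$]
Attach an independent uniform mark $t\in[0,1]$ to each point, and use it as the clock for all blocks. Then $\Theta=\int A_yA_y^T$. In a block, \eqref{D1} gives
\begin{align}
D_zD_yS={}&-f(y)\one(z\preceq y,\,N_y=k-1)-f(z)\one(y\preceq z,\,N_z=k-1)\notag\\
&+\sum_{x\in\eta,\,x\succeq y\vee z}f(x)\big[\one(N_x=k-1)-\one(N_x=k-2)\big].\label{D2}
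\end{align}
Let $\Pi_x=\P(N_x=k-1\mid\cF_t)$ and $\Delta_x=\Pi_x-\P(N_x=k-2\mid\cF_t)$. Write $u=u(x)$ and $\omega(u)=\exp\{-c(u-k)^2/(u+k)\}$. We claim that
\begin{equation}\label{cond}
\|\Pi_x\|_4\lesssim(1-t)^{-7/8}k^{-1/2}\omega(u),\qquad\|\Delta_x\|_4\lesssim(1-t)^{-7/8}k^{-1}\omega(u).
\end{equation}
For $u<k/2$ this follows from $\P(N_x\ge k-2)\lesssim e^{-ck}$, if the constant in $\omega$ is small.

Let $u\ge k/2$. The number $N'$ of points in the rectangle with marks after $t$ is Poisson with mean $\mu=(1-t)u$. By Lemma \ref{poi},
\[
\Pi_x\lesssim\mu^{-1/2},\qquad|\Delta_x|\lesssim\mu^{-1},\qquad\E\Pi_x\lesssim k^{-1/2}\omega(u).
\]
Given $N_x=k-1$, the variable $N'$ is binomial with parameters $k-1$ and $1-t$. The formula for $\nabla\pi$ therefore gives
\[
\E|\Delta_x|=\frac{\E[\one(N_x=k-1)|N'-\mu|]}\mu\le\E\Pi_x\,\frac{\sqrt k+|k-1-u|}{u\sqrt{1-t}}\lesssim\frac{\omega(u)}{k\sqrt{1-t}}.
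\]
Now \eqref{cond} follows from $\|G\|_4\le\|G\|_\infty^{3/4}\|G\|_1^{1/4}$, after decreasing $c$.

We have $\int_{u_0}^\infty\omega(u)\,du\lesssim\sqrt k\,e^{-cu_0/k}$. With \eqref{rate} and \eqref{trans} this gives
\[
n\int_{x\succeq y}\omega(u(x))\,dx\lesssim\sqrt k\,\Lambda(v(y)).
\]
The conditional expectation of the sum in \eqref{D2} consists of two terms. One is the sum of $f(x)\Delta_x$ over the points $x\succeq y\vee z$ with marks before $t$. The other is $(1-t)\int_{x\succeq y\vee z}f\Delta_x\,d\lambda$. Apply \eqref{ros}, with the clock $s$, to the first and Minkowski's inequality to the second. Using \eqref{cond} also for the first two terms of \eqref{D2}, we obtain
\begin{align*}
\big\|\E[D_zD_yS\mid\cF_t]\big\|_4&\lesssim(1-t)^{-7/8}k^{-1/2}M(y)M(z)\Lambda(v(y\vee z))\\
&\lesssim(1-t)^{-7/8}\frac{\sqrt k\,M(y)M(z)}{n|y\vee z|},
\end{align*}
because $\Lambda(v)\lesssim1/v$. The factor $(1-t)^{-7/8}$ is integrable.

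Let $\mathcal K(y,z)=\sum_a\one(y,z\in O_a)/|y\vee z|$, each term taken in the coordinates of its block. By Lemma \ref{hardy} and bounded overlap, $\mathcal K$ is the kernel of an operator on $L^2(dy)$ of norm at most $C$. Also, \eqref{D1} and \eqref{layer} with $j=k-2,k-1$ give $\|A_y^{+z}\|_4\lesssim M(y)M(z)\Lambda_*(y)$. Integrating out the marks and using H\"older's inequality, we get
\begin{align*}
\Gamma_2&\lesssim\sqrt k\,n\iint\Lambda_*(y)\mathcal K(y,z)\Lambda_*(z)\,dy\,dz\lesssim\sqrt k\,m\ell,\\
\|D_w\Theta\|_2&\lesssim\sqrt k\,M(w)^2\int\mathcal K(y,w)\Lambda_*(y)\,dy.
\end{align*}
The second bound and \eqref{star} give $\Gamma_3^2\lesssim km\ell$. Since $\kappa=\sqrt k$, this proves \eqref{goal} and completes the proof of Proposition \ref{design}.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Define
\begin{gather*}
\xi_{i,x}=w_i(x)\chi_i(x)\one(N^i_x<k),\quad L_i=S_i(w_i),\quad\ell_i=\E L_i,\quad b_i=\E S_i(w_ir_0)/\ell_i,\\
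W_i=\frac{S_i(w_i(r_0-b_i))}{\sqrt\ell},\qquad V=\frac1\ell\sum_{x\in\eta}\sigma^2(x)\xi_x\xi_x^T,\qquad\bar V=\E V,\\
T_i=\frac{\ell_i}{\sqrt\ell}(r_i-b_i),\qquad T^0=W+\frac1{\sqrt\ell}\sum_{x\in\eta}\xi_x\,(Y_x-r_0(x)).
\end{gather*}
The constants $\ell_i,b_i,\bar V$ are always computed under Poisson sampling, for which $\E W=0$. By affine invariance it suffices to bound $\dc(T,\cN_T)$.

Let $H_i^\circ=x_{0,i}+[-\epsilon/2,\epsilon/2]^d$ and $L_i^\circ=S_i(\one_{H_i^\circ})$. We have $\P(N_x^i<k)\ge1/2$ when $u_i(x)\le k/2$, and $n\epsilon^d/k\asymp\sqrt{n/k}$. So the computation behind \eqref{vol} gives $\E L_i^\circ\ge c\ell$. Together with \eqref{tails} and \eqref{vol}, this shows that $\ell_i\asymp\ell$, $|b_i|\lesssim1$ and $|\bar V_{ij}|\lesssim1$. Since $H_i^\circ$ does not meet $H_j$ for $j\ne i$, we also have $\bar V\ge cI$ as quadratic forms.

We pass to i.i.d.\ sampling by conditioning the Poisson process to have $n$ points. Put
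\[
q=\Q(H)\le\tfrac12,\qquad W_0=\frac{\eta(H)-nq}{\sqrt n},\qquad\varpi(t)=\frac{e^{-t^2/(2(1-q))}}{\sqrt{1-q}}.
\]
The law of the sample in $H$ under i.i.d.\ sampling has density $\pi(n-\eta(H);n(1-q))/\pi(n;n)$ with respect to its Poisson law. By Lemma \ref{poi}, for every functional $G$ of the sample in $H$,
\begin{equation}\label{dep}
\E^{\rm iid}G=\E[G\,\varpi(W_0)]+O(n^{-1/2})\,\E|G|.
\end{equation}
In particular, the moment bounds of Lemma \ref{mom}, with Poisson centering, hold under both schemes.

\begin{Lemma}\label{reduce}
Under either sampling scheme, with $Z$ an independent standard Gaussian vector,
\begin{gather*}
\dc(T,\,W+\bar V^{1/2}Z)\lesssim m\ell^{-1/2},\\
|\E T_i-\E W_i|+|\Cov(T_i,T_j)-\Cov(W_i,W_j)-\bar V_{ij}|\lesssim\ell^{-1/2}.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $\cE_i$ be the event that $\chi_i=1$ at all voting points of $x_{0,i}$, that $|L_i-\ell_i|\le\ell_i/2$, and that $L_i^\circ$ is at least half its Poisson mean. Where $\chi_i<1$ we have $kv_i\ge c\sqrt{nk}$. By \eqref{tails}, the first condition fails with probability at most $ne^{-c\sqrt n}$. Lemma \ref{mom} with $q=0$ and large $p$ handles the other two. Thus $\P(\cE_i^c)\lesssim\ell^{-20}$. On $\cE_i$ we have $T_i=(\ell_i/L_i)T_i^0$.

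Lemma \ref{mom} gives
\[
\|W_i\|_4\lesssim1,\qquad\|V_{ij}-\bar V_{ij}\|_2\lesssim\ell^{-1/2},\qquad\|L_i/\ell_i-1\|_6\lesssim\ell^{-1/2}.
\]
Rosenthal's inequality, applied given the design, yields $\|T_i^0\|_3\lesssim1$. Also, $|r_i|^3$ is at most the sum of $|Y_x|^3$ over the voting points, so $\|T_i\|_3\lesssim\ell^{5/6}$. H\"older's inequality on $\cE_i$ and on its complement gives $\|T_i-T_i^0\|_2\lesssim\ell^{-1/2}$. Given the design, $T^0$ has mean $W$ and covariance $V$. This proves the second assertion.

Now fix a design in $\cE=\bigcap_i\cE_i$. Let $\zeta_i$ be the part of $T^0-W$ that comes from $H_i^\circ$. It affects only coordinate $i$ and has variance at least $c$. A line meets a convex set in an interval. Hence the classical Berry--Esseen theorem lets us replace $\zeta_1,\dots,\zeta_m$, one at a time, by Gaussian variables.

After integrating out these variables, the indicator of a convex set becomes a function with third derivative bounded by $C$ (Lemma \ref{gauss}). Lindeberg's argument then replaces the remaining summands. The conditional convex distance between $T^0$ and $N(W,V)$ is therefore
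\[
\lesssim\ell^{-3/2}\sum_{x\in\eta}\|\xi_x\|^3M(x)^3\lesssim\ell^{-3/2}\sum_iS_i(M^3),
\]
since each $\xi_x$ has at most $d$ nonzero coordinates. The mean of the right side is $\lesssim m\ell^{-1/2}$.

The same bound holds between $T$ and $N(\mathsf DW,\mathsf DV\mathsf D)$, where $\mathsf D=\operatorname{diag}(\ell_i/L_i)$. By Lemma \ref{gauss}, the latter law differs from $N(W,\bar V)$ in total variation by at most
\[
C\|(\mathsf D-I)W\|+C\|\mathsf DV\mathsf D-\bar V\|.
\]
Restricted to $\cE$, this has mean $\lesssim m\ell^{-1/2}$ by the entrywise bounds above. Adding $\P(\cE^c)\lesssim m\ell^{-20}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $f=w_i(r_0-b_i)$ satisfy the hypotheses of Proposition \ref{design}. Let $\Sigma$ be the Poisson covariance matrix of $W$. For a convex set $A$, the function $h(w)=\P(w+\bar V^{1/2}Z\in A)$ has derivatives up to order three bounded by $C$.

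Under Poisson sampling, \eqref{st2} and Lemma \ref{reduce} show that $T$ is within $Cm\delta$ of $N(0,\Sigma+\bar V)$ in convex distance. The mean and covariance of $T$ agree with those of this law up to $C\ell^{-1/2}$ in each entry. Lemma \ref{gauss} completes this case.

Under i.i.d.\ sampling, apply Proposition \ref{design} to $(W,W_0)$, with $H'=H$. Let $\varsigma=\Cov(W,W_0)$, and let $(Z',Z_0)$ be a centered Gaussian vector with the covariance of $(W,W_0)$. Weighting by $\varpi(Z_0)$ amounts to conditioning on $Z_0+Z_1=0$, where $Z_1\sim N(0,1-q)$ is independent. The weighted law of $Z'$ is thus $N(0,\Sigma-\varsigma\varsigma^T)$. Now use \eqref{dep}, and \eqref{st2} for the function $h(w)\varpi(w_0)$. With Lemma \ref{reduce}, they show that $T$ is within $Cm\delta$ of $N(0,\Sigma-\varsigma\varsigma^T+\bar V)$.

It remains to match the moments. Apply Proposition \ref{design} to the subvector $(W_i,W_j,W_0)$, so that no factor $m$ appears. Since $\E\varpi(Z_0+t)=e^{-t^2/2}$, \eqref{st2} shows that $\varpi(W_0),\varpi'(W_0),\varpi''(W_0)$ have means $1,0,-1$ up to $O(\delta)$. Use \eqref{st1} for maps with a single nonzero component, equal to $\varpi(w_0)$, $\varpi'(w_0)$ or $w_j\varpi(w_0)$. These are admissible up to a constant factor. We obtain
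\begin{align*}
\E[W_i\varpi(W_0)]&=\varsigma_i\E\varpi'(W_0)+O(\delta)=O(\delta),\\
\E[W_iW_j\varpi(W_0)]&=\Sigma_{ij}\E\varpi(W_0)+\varsigma_i\E[W_j\varpi'(W_0)]+O(\delta)=\Sigma_{ij}-\varsigma_i\varsigma_j+O(\delta).
\end{align*}
By \eqref{dep} and Lemma \ref{reduce}, the mean and covariance of $T$ agree with those of $N(0,\Sigma-\varsigma\varsigma^T+\bar V)$ up to $C\delta$ in each entry. Lemma \ref{gauss} again completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Transform each coordinate by the distribution function with density $\varphi(t)\propto(1+t^2)^{-(1+\beta/d)/2}$. The predictions do not change, and the new density is $g(x)/\prod_l\varphi(x^{(l)})$. By \eqref{tail}, (A1) holds. Condition (A2) holds with a constant $K$ that is uniform over $\mathcal C$, and (A4) holds for large $n/k$. The gradient bound gives (A3) with $\gamma=1$, because $1/\varphi$ is smooth and bounded on compact intervals.
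\end{proof}

\subsection{Proof of Theorem \ref{lower}}

\emph{Part (a).} Take the center of the cube as test point, and let $Y$ be uniform on $\{-1,0,1\}$ and independent of $X$. Given that there are $L$ voting points, $r_1=0$ with probability at least $c(L\vee1)^{-1/2}$. Since $\E L\lesssim\ell$, Jensen's inequality shows that $r_1$ has an atom of mass at least $c\ell^{-1/2}$. The Gaussian law has no atoms.

\medskip\emph{Part (b).} Take the center $x_0$ as test point, so that $u(x)=n|x-x_0|$. Write $S=S_1$ and $\delta_0=\log^{-(d-1)/2}(n/k)$. Limits are taken as $n/k\to\infty$. Then $k\to\infty$, $\ell\le k^2$ and $k^{-1/2}=o(\delta_0)$.

Fix a Lipschitz $\vartheta:\R\to[0,1]$ that is supported on $[1,2]$ and equals $1$ on $[4/3,5/3]$. Put
\[
f_1(x)=\operatorname{sign}(x^{(1)}-x_0^{(1)})\,\vartheta\Big(\frac{4u(x)}k\Big),\qquad f_2(x)=\one(x^{(1)}>x_0^{(1)})\,\vartheta\Big(\frac{u(x)-k}{\sqrt k}\Big).
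\]
Let $r_0=f_1+af_2$ with $a=c_0k^{-\gamma/2}$, where $c_0\in(0,1]$ will be chosen small. In logarithmic coordinates, $f_1$ and $f_2$ have Lipschitz constants $O(1)$ and $O(\sqrt k)$. So (A3) holds with an absolute constant. The cutoff $\chi_1$ equals one on both supports.

Let $G_j=(S(f_j)-\E S(f_j))/\sqrt\ell$, let $\sigma_a^2=\Var(G_1+aG_2)$, and define
\[
\Delta_t(a)=\E e^{it(G_1+aG_2)}-e^{-t^2\sigma_a^2/2},\qquad1\le t\le2.
\]
Proposition \ref{design} with $\gamma=1$ gives $\Delta_t(0)=O(\ell^{-1/2})$.

Next use Proposition \ref{design} with $\gamma=0$ for $(G_1,G_2)$. We apply \eqref{st1} to the maps with second component $w_2e^{it(w_1+aw_2)}$ or $e^{it(w_1+aw_2)}$ and first component zero, and \eqref{st2} to $e^{it(w_1+aw_2)}$. This shows that $\E[G_2^2e^{it(G_1+aG_2)}]$ equals its Gaussian counterpart up to $O(\delta_0)$. That is,
\begin{equation}\label{second}
|\partial_a^2\Delta_t(a)|\lesssim\delta_0\qquad(0\le a\le1).
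\end{equation}

We now compute $\partial_a\Delta_t(0)$. By symmetry $\E S(f_1)=0$. Since $u\le k/2$ on the support of $f_1$, the variable $G_1$ equals the linear statistic $G_1^0=\ell^{-1/2}\sum_{x\in\eta}f_1(x)$ outside an event of probability $O(\ell e^{-ck})$. Both have bounded fourth moments, so $\|G_1-G_1^0\|_2\lesssim e^{-ck}$.

Let $\psi(u)=\sum_{j<k}\pi(j;u)$, an entire function, and let $\theta=t/\sqrt\ell$. The supports of $f_1$ and $f_2$ are disjoint. The Mecke formula and the Poisson Laplace functional give
\[
\E[G_2e^{itG_1^0}]=\E e^{itG_1^0}\,\frac n{\sqrt\ell}\int f_2(x)\big(\psi(u(x)+z_x)-\psi(u(x))\big)dx,
\]
where
\[
z_x=n\int_{\Rect(x_0,x)}(e^{i\theta f_1}-1)=i\theta\nu_x+O(\theta^2k),\qquad\nu_x=n\int_{\Rect(x_0,x)}f_1.
\]
On the support of $f_2$ we have $\nu_x\asymp k$, $z_x=o(\sqrt k)$, and
\[
\psi''(u)=\pi(k-1;u)\,\frac{u-k+1}u\asymp\frac1k.
\]
Stirling's formula gives $|\psi'|\lesssim k^{-1/2}$ on the complex disc of radius $4\sqrt k$ about $k$. By Cauchy's estimate, $|\psi'''|\lesssim k^{-3/2}$ on the disc of radius $3\sqrt k$. Hence
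\[
\psi(u+z_x)-\psi(u)=i\theta\nu_x\psi'(u)-\tfrac12\theta^2\nu_x^2\psi''(u)\,(1+o(1)).
\]
The term linear in $\theta$ integrates to $it\Cov(G_1^0,G_2)$. Since $n\int f_2\asymp\sqrt k\log^{d-1}(n/k)$, we have
\[
\alpha:=\frac n{2\ell^{3/2}}\int f_2(x)\nu_x^2\psi''(u(x))\,dx\asymp\delta_0.
\]
It follows that
\[
\partial_a\Delta_t(0)=it\,\E[G_2e^{itG_1}]+t^2\Cov(G_1,G_2)e^{-t^2\sigma_0^2/2}=-it^3\alpha e^{-t^2\sigma_0^2/2}+o(\delta_0).
\]
Here $\sigma_0\lesssim1$, and $\ell^{-1/2}=o(a\delta_0)$ because $\gamma<1$. By \eqref{second}, a small enough $c_0$ gives
\begin{equation}\label{im}
-\operatorname{Im}\Delta_t(a)\ge ca\delta_0\qquad(1\le t\le2).
\end{equation}

Finally, $b_1=a\E S(f_2)/\ell_1=O(ak^{-1/2})$, so $\|W-G_1-aG_2\|_2=o(a\delta_0)$. Let $h(x)=\int\sin(tx)\varphi(t)\,dt$, where $\varphi$ is a smooth probability density supported on $[1,2]$. This is a Schwartz function, and Lemma \ref{reduce} gives
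\[
\E h(T)-\E h(\cN_T)=\int\varphi(t)e^{-t^2\bar V/2}\operatorname{Im}\Delta_t(a)\,dt+o(a\delta_0).
\]
The left side has modulus at most $\dk(T,\cN_T)\int|h'|$. So \eqref{im} proves (b).

\medskip\emph{Part (c).} Place the test points on the diagonal of $[1/4,3/4]^d$, with spacing $1/(2m)$ in each coordinate. Let $R=C_1\sqrt{\log\ell}$. Let $Y$ be symmetric and independent of $X$, with $|Y|=R\sqrt\ell$ with probability $(R\sqrt\ell)^{-3}$ and $|Y|=1$ otherwise. Then $\E|Y|^3\le2$, $\Var Y\ge1$ and $\Var r_i\lesssim1/\ell$.

On $\cE$ there are at least $cm\ell$ distinct voting points, and each prediction averages at most $C\ell$ responses. With probability at least $cm\ell^{-1/2}R^{-3}$, some voting point has a large response. By symmetry of its sign, we then have $\max_i|r_i|>c_1R/\sqrt\ell$ with conditional probability at least $1/2$.

For $\cN_\br$ this event has probability at most $2me^{-cR^2}\le m\ell^{-2}$, if $C_1$ is large. Its complement is convex, which proves (c). \qed

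\subsection{Proof of Proposition \ref{counter}}

Here $k$ is fixed, and we may take $\ell=\log^{d-1}n$.

\emph{Part (a).} Write $x=(x',x^{(d)})$ and $B=[1/4,3/4]^d$. Let $r_0$ be smooth, equal to $0$ for $x^{(d)}\le1$ and to $1$ for $x^{(d)}\ge2$. We construct $\Q=\sum_{j\ge0}\Q_j$ together with sample sizes $1=n_0<n_1<\cdots$. For $j\ge1$, the layer $\Q_j$ has mass $p_j=2^{-j-1}/n_{j-1}$. The base $\Q_0$ is uniform on the unit cube and has the remaining mass, which is at least $1/2$.

Given the earlier layers, choose $n=n_j$ so large that
\[
D:=p_j\log^{d-2}n\ge j\sqrt\ell.
\]
This is possible because $d\ge4$. Let $\mathcal Z$ be a Poisson process on $(0,1)^{d-1}$ with intensity $n/\log^{d-2}n$. For $x_0\in B$ and $z\in\mathcal Z$, put $\xi_z=n|z-x_0'|$. As $n\to\infty$, the values $\xi_z$ from the different orthants converge to independent Poisson processes of rate $1/(d-2)!$, uniformly in $x_0$. The expected number of values below $t\ge1$ is at most $Ct$. So, with probability at least $c_1>0$, both of the following hold:
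\begin{itemize}\itemsep0pt
\item exactly one point $z_*$ has $\xi_{z_*}\le3$, and it satisfies $z_*\succeq x_0'$ and $1\le\xi_{z_*}\le2$;
\item $\sum_ze^{-\xi_z/20}\le C$, and $\mathcal Z$ has at most $2n/\log^{d-2}n$ points.
\end{itemize}
By Fubini's theorem, we can fix $\mathcal Z$ so that both hold for all $x_0$ in a set $B_j$ that occupies a fraction at least $c_1$ of $B$.

Let $\mathcal X_j$ be the set of $x_0\in B$ for which some coordinate of $x_0'$ is within $\theta_j$ of the same coordinate of a point of $\mathcal Z$. Choose $\theta_j>0$ so that $\mathcal X_j$ occupies a fraction at most $2^{-j-1}c_1$ of $B$.

Replace each $z$ by a \emph{clump}, a thin box around a short segment through $z$ in direction $(1,-1,0,\dots,0)$. Take the clumps congruent and much smaller than $\theta_j$. Then, for $x_0\notin\mathcal X_j$, the rectangles $\Rect(x_0',x')$ with $x'$ in the clump of $z$ lie between an inner and an outer rectangle with volumes within a factor $1.1$ of $\xi_z/n$. Take the clumps so thin that, with probability at least $1-1/j$, no two sample points over the same clump are comparable in their first two coordinates.

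Let $\Q_j$ be uniform on the union of the clumps times an interval $J_j\subset[2,\infty)$. With consecutive and sufficiently long intervals $J_j$, the density $g$ is bounded and a.e.\ continuous.

The set $\limsup B_j\setminus\bigcup_j\mathcal X_j$ has positive measure. Fix $x_0$ in it, and consider $n=n_j$ with $x_0\in B_j$ and $j\to\infty$. With probability $1-o(1)$, the later layers contain no sample points. Every point of an earlier layer $j'$ is at distance at least $\theta_{j'}/2$ from $x_0$ in each coordinate. If $n_j$ was chosen large enough, these layers contain no voting point with probability $1-o(1)$. They also miss the outer rectangle of $z_*$, which has a side shorter than $(3/n)^{1/(d-1)}$. The voting points in the base are unaffected by the layers. By the bound on $\P(\cE_i^c)$, their number is of order $\ell$ with probability $1-o(1)$.

For each $z$, consider the event that at least $k$ base points lie over its inner rectangle and above height $x_0^{(d)}$. The expected number of such points is at least $\xi_z/10$. So this event has probability at least $c$, and its complement has probability at most $2^ke^{-\xi_z/20}$. These events are increasing. By the Harris--FKG inequality \citep[Theorem 1.4]{LPa}, they all occur with probability at least $c$. In that case layer $j$ has no voting points. Hence
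\begin{equation}\label{mass}
\P(|r_1|\le C/\sqrt\ell)\ge c.
\end{equation}

On the other hand, with probability at least $e^{-3}$ no base point lies over the outer rectangle of $z_*$. No other clump of layer $j$ meets this rectangle, because all other $\xi_z$ exceed $3$. Up to an event of probability $o(1)$, all sample points over the clump of $z_*$ then vote, and there are at least $D/4$ of them. Since $j\sqrt\ell\le D\le\ell$, the conditional mean of $r_1$ is at least $cj/\sqrt\ell$. Its conditional standard deviation is $O(1/\sqrt\ell)$. Thus $\P(r_1\ge cj/\sqrt\ell)\ge c$.

Together with \eqref{mass} this gives $\Var r_1\ge cj^2/\ell$. The Gaussian law with this variance assigns mass $O(1/j)$ to the interval in \eqref{mass}, which proves (a).

\medskip\emph{Part (b).} Toss a fair coin, independently of the sample. On heads use uniform weights on all $L$ voting points. On tails use uniform weights on the $L_+$ voting points with $x^{(1)}>x_0^{(1)}$, or on all voting points if $L_+=0$.

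After at most ten points are inserted, every weight is at most $1/\max(L',1)$, where $L'$ is the number of original $1$-PNNs with $x^{(1)}>x_0^{(1)}$. By Lemma \ref{mom} with $q=0$, this has $L^p$ norm $O(1/\ell)$ for every $p$. The expected sum of squared weights is at least $c/\ell$. Hence $W(n,k)=O(1/\ell)$.

Both $L_+$ and $L-L_+$ concentrate around means of order $\ell$. So every subsequence has a further subsequence along which $\sqrt\ell\,r_1$ converges, together with its variance, to an equal mixture of two centered Gaussian laws with different variances. Such a mixture is not Gaussian. \qed

\section{Auxiliary results}

\begin{Lemma}[Moment inequalities]
Let $p\ge2$. For a nonnegative predictable $h$ and a square integrable Poisson functional $G$,
\begin{align}
\Big\|\sum_{x\in\eta}h_x\Big\|_p&\le C_p\Big\|\int h_x\,\lambda(dx)\Big\|_p+C_p\Big(\int\E h_x^p\,\lambda(dx)\Big)^{1/p},\label{ros}\\
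\|G-\E G\|_p&\le C_p\Big(\int\|D_yG\|_p^2\,\lambda(dy)\Big)^{1/2}+C_p\Big(\int\|D_yG\|_p^p\,\lambda(dy)\Big)^{1/p}.\label{pp}
\end{align}
\end{Lemma}

\begin{proof}
Kunita's inequality \citep[Theorem 4.4.23]{Ap} states that, for predictable $h$,
\[
\Big\|\int h\,d(\eta-\lambda)\Big\|_p\le C_p\Big\|\Big(\int h^2d\lambda\Big)^{1/2}\Big\|_p+C_p\Big(\int\E|h|^pd\lambda\Big)^{1/p}.
\]
For \eqref{ros}, bound the $L^2(\lambda)$ norm by the sum of the $L^1(\lambda)$ and $L^p(\lambda)$ norms. For \eqref{pp}, use the representation $G-\E G=\int A\,d(\eta-\lambda)$ of \citet[Theorem 1.1]{LPb}, with Minkowski's and Jensen's inequalities.
\end{proof}

\begin{Lemma}[Hardy's inequalities]\label{hardy}
The operators on $L^2((0,\infty)^j)$ with kernels $\one(y\preceq x)/|x|$, $\one(y\succeq x)/|y|$ and $1/|x\vee y|$ have norms at most $4^j$.
\end{Lemma}

\begin{proof}
They are tensor powers of the one-dimensional Hardy operator, which has norm $2$, of its adjoint, and of the sum of the two.
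\end{proof}

\begin{Lemma}[Poisson probabilities]\label{poi}
For integers $j\ge0$ and $\mu>0$,
\begin{gather*}
\pi(j;\mu)\le C\mu^{-1/2},\qquad|\pi(j;\mu)-\pi(j-1;\mu)|\le C/\mu,\\
\pi(j;\mu)\le\frac C{\sqrt{j+1}}\exp\Big(-\frac{(\mu-j)^2}{2\max(\mu,j)}\Big).
\end{gather*}
For $\mu\ge1$ and all integers $j$, $\ |\pi(j;\mu)-(2\pi\mu)^{-1/2}e^{-(j-\mu)^2/(2\mu)}|\le C/\mu$.
\end{Lemma}

These are standard consequences of Fourier inversion and Stirling's formula.

\begin{Lemma}[Gaussian laws]\label{gauss}
Let $\Sigma_1\ge cI$ on $\R^m$. The total variation distance between $N(\mu_1,\Sigma_1)$ and $N(\mu_2,\Sigma_2)$ is at most $C(\|\mu_1-\mu_2\|+\|\Sigma_1-\Sigma_2\|)$. For every Borel set $A$, the derivatives of $w\mapsto\P(w+\Sigma_1^{1/2}Z\in A)$ up to order three have operator norm at most $C$. The constant $C$ depends only on $c$.
\end{Lemma}

\begin{proof}
The first assertion follows from Pinsker's inequality when its right side is small, and is trivial otherwise. The second follows by differentiating the Gaussian density along a unit vector.
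\end{proof}

\end{document}
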